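\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{t:lists}}
\newtheorem*{thmB}{Theorem \ref{t:graphs}}
\newtheorem*{thmC}{Theorem \ref{t:deficit}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\out}{\textup{Out}(F_r)}
\newcommand{\G}{\Gamma}
\newcommand{\vphi}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mQ}{\mathcal{Q}}
\DeclareMathOperator{\LW}{LW}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\IW}{IW}
\DeclareMathOperator{\ID}{ID}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Parageometric train track automata:\\ Index lists and ideal Whitehead graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
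We build train track automata whose loops yield parageometric elements of $\out$. With them we determine which index lists, and which homeomorphism types of ideal Whitehead graphs, occur for parageometric outer automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Fix a free group $F_r$ of rank $r\geq 3$. A fully irreducible $\vphi\in\out$ has an attracting tree in the boundary of Outer space. When $\vphi$ is not induced by a surface homeomorphism, its ideal Whitehead graph $\IW(\vphi)$ \cite{hm11} records the turns that the attracting lamination takes at the branch points of this tree. A component with $k$ vertices contributes $1-\frac k2$ to the index list, and the sum $i(\vphi)$ of the list is at least $1-r$ \cite{gjll}. One calls $\vphi$ ageometric if this inequality is strict and parageometric if it is an equality.

Masur and Smillie \cite{ms93} determined the singularity data of pseudo-Anosov homeomorphisms. Handel and Mosher \cite[\S1.5, Question 6]{hm11} ask which index lists occur in $\out$, and Pfaff \cite{IWGI} raises the finer question of which graphs occur. For ageometric outer automorphisms, the first question is answered by Pfaff \cite{p15} in rank 3 and by Coulbois and Lustig \cite{cl15} in all ranks, and the second is studied in \cite{IWGI,IWGII,IWGIII}. In the parageometric case there are families of examples, such as those coming from \cite{jl08}, and it follows from \cite{hm11} that $\IW(\vphi)$ has a cut vertex. We know of no general realization theorem in this case. Our first result supplies one for index lists.

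\begin{thmA}
For each $r\geq 3$, every list of negative elements of $\frac12\mathbb Z$ with sum $1-r$ is the index list of a parageometric $\vphi\in\out$.
\end{thmA}

Together with \cite{cl15}, this answers the Handel--Mosher question for all nongeometric fully irreducible outer automorphisms. The graphs, unlike the lists, turn out to be strongly restricted.

\begin{thmB}
A finite graph $G$ without isolated vertices is homeomorphic to the ideal Whitehead graph of a parageometric outer automorphism, of some rank, if and only if $\chi(G)\geq 1$ and $G$ has at least three vertices of valence one.
\end{thmB}

In particular, a connected parageometric ideal Whitehead graph is a tree and is not an arc. The theorem is a classification up to homeomorphism: we do not decide which subdivisions of $G$ occur. Its necessity half comes from a relation between $\vphi$ and its inverse, where $\ID(\psi)=i(\psi)+r-1$ denotes the index deficit.

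\begin{thmC}
If $\vphi$ is parageometric, then $\chi(\IW(\vphi))\geq 2\ID(\vphi^{-1})\geq 1$. The first inequality is strict if $\IW(\vphi)$ has no vertex of valence $\geq 3$.
\end{thmC}

Our constructions follow the idea of Pfaff's train track automata \cite{automata}. One decorates a graph with the intended ideal Whitehead graph, allows only proper full folds that respect the decoration, and obtains train track maps from loops. The automata of \cite{automata} are designed for maps with no periodic Nielsen paths, whereas every train track representative of a parageometric outer automorphism has such a path. We therefore use a different decoration, for which every loop creates a prescribed family of Nielsen paths. We show that a well-chosen loop creates no others, and then fold away all but one of them.

Several ingredients are borrowed. Our splits are the changes that a Rauzy graph undergoes at a regular bispecial word \cite{df22}. Our moves are modeled on Penner's twists \cite{pen88} and on the staircase moves of Delecroix and Ulcigrai \cite{du15}. Folding Nielsen paths is due to Bestvina and Handel \cite{bh92}, and destroying finitely many unwanted paths one at a time is in the spirit of \cite{cl15}. Theorem \ref{t:deficit} rests on the work of Coulbois and Hilion on the $\mQ$-index \cite{botany,rips}.

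\section{Background}

\subsection{Train track (tt) maps}

A \emph{direction} at a point of a finite graph is a germ of an edge there, and a \emph{turn} is a pair of directions at one point. Throughout, $g\colon\G\to\G$ is a homotopy equivalence sending vertices to vertices and edges to nontrivial edge paths. It is a \emph{train track (tt) map} if $g^n(e)$ is tight for each edge $e$ and each $n\geq1$. We call a tt map \emph{PF} if its transition matrix has a positive power and has leading eigenvalue $\lambda>1$. We then give $\G$ an \emph{eigenmetric} $|\cdot|$, in which $g$ stretches each edge uniformly by $\lambda$, and write $\vol(\G)$ for the total length.

Two directions at a point lie in one \emph{gate} if a power of $g$ identifies them. A turn is \emph{illegal} if it consists of two distinct directions in one gate, and a tight path with no illegal turn is \emph{legal}. A \emph{leaf segment} is a subpath of some $g^n(e)$, and a \emph{leaf} is a line all of whose finite subpaths are leaf segments. A turn is \emph{taken} if a leaf segment takes it. For a PF tt map, each point has a taken turn and so at least two gates.

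\subsection{Nielsen paths}

A \emph{Nielsen path} is a nontrivial tight path $\rho$ with $g(\rho)\simeq\rho$ rel endpoints. It is an \emph{iNP} if it is not a concatenation of two Nielsen paths. By \cite[Lemma 3.4]{bh92}, an iNP of a PF tt map has the form $\alpha\ol\beta$, where the \emph{legs} $\alpha,\beta$ are legal and meet in an illegal turn, the \emph{tip}. There is then a path $\gamma$ with
\begin{equation}\label{eq:legs}
g(\alpha)=\alpha\gamma,\qquad g(\beta)=\beta\gamma,\qquad |\alpha|=|\beta|=|\gamma|/(\lambda-1).
\end{equation}
Conversely, if distinct legal paths $\alpha,\beta$ satisfy (\ref{eq:legs}), then $\alpha\ol\beta$ tightens to an iNP.

An outer automorphism is \emph{atoroidal} if it has no nontrivial periodic conjugacy class. Any such class is represented by a tight concatenation of iNPs of a power of $g$, and a fully irreducible outer automorphism is nongeometric precisely when it is atoroidal \cite[\S\S3--4]{bh92}.

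\subsection{Whitehead graphs \& full irreducibility}\label{ss:WGs}

The \emph{local Whitehead graph} $\LW(g,x)$ has a vertex for each direction at $x$ and an edge for each taken turn. If $x$ is periodic, the periodic directions span the \emph{stable Whitehead graph} $\SW(g,x)$, which has one vertex for each gate.

Suppose $g$ represents a nongeometric fully irreducible $\vphi$, and pass to a rotationless power. Take the disjoint union of the $\SW(g,x)$ over the fixed points that have at least three gates or are endpoints of iNPs. Then $\IW(\vphi)$ is obtained by identifying, for each iNP, the initial directions of its two legs \cite[\S3]{hm11}.

\begin{prop}[\cite{kap14}]\label{p:kap}
Suppose an atoroidal $\vphi\in\out$ is represented by a PF tt map whose local Whitehead graphs are connected. Then $\vphi$ is fully irreducible.
\end{prop}

\subsection{The attracting tree of a parageometric outer automorphism}\label{ss:tree}

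Let $\vphi$ be rotationless and parageometric, with tt representative $g$ and attracting tree $T$. Fix a basis of $F_r$, and so a Cayley tree. We use the following results.

\begin{enumerate}[(T1)]
\item \cite[\S\S2--3]{hm11} The action on $T$ is free. There are an equivariant surjection $\pi\colon\widetilde\G\to T$, isometric on leaves, and a homothety $H$ with $\pi\tilde g=H\pi$. The components of $\IW(\vphi)$ correspond to the orbits of branch points $P$ of $T$, and their vertices to the directions at $P$. Each edge is a pair of directions crossed by the image of a leaf. The map $H$ preserves the orbit of each direction at a branch point.
\item \cite{chl09} Since $T$ is geometric, its compact heart $K$ is a finite tree. For each $P\in T$ the set $Y(P)=\{w\in F_r\mid P\in wK\}$ spans a nonempty subtree of the Cayley tree. The Levitt--Lustig map $\mQ$, defined on $\partial F_r$, sends each end of $Y(P)$ to $P$.
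\item \cite{botany,rips} The tree $T$ is indecomposable, so every orbit meets every nondegenerate arc. It is of Levitt type: the closed set $\Omega$ of those $P\in K$ for which $Y(P)$ contains a line through $1$ is totally disconnected.
\item \cite{botany} The sum of $\max(0,|\mQ^{-1}(P)|-2)$, over the orbits of points $P$ in the image of $\mQ$, is $-2i(\vphi^{-1})$.
\item \cite{hm07,gui05} The inverse $\vphi^{-1}$ is ageometric, so $\ID(\vphi^{-1})\geq\frac12$.
\end{enumerate}

\section{The Euler characteristic \& the index deficit of the inverse}

We keep the notation of \S\ref{ss:tree}. Since $K$ is a finite tree and the action is free, for each $P\in T$
\begin{equation}\label{eq:finite}
\text{only finitely many $w\in F_r$ are such that $wK$ contains three directions at $P$.}
\end{equation}

\begin{lem}[Edges give ends]\label{l:ends}
Let $P$ be a branch point of $T$. For each edge $\theta$ of the corresponding component of $\IW(\vphi)$, there is a ray in $Y(P)$ along which $wK$ always contains both directions of $\theta$. The ends $\xi_\theta$ of these rays are distinct.
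\end{lem}

\begin{proof}
An arc of $T$ is covered by the images of finitely many edges, so $K$ contains $\pi(J)$ for some nondegenerate interval $J$ in an edge of $\widetilde\G$. Let $J'$ be any nondegenerate subinterval of $J$. For $n$ large, $\tilde g^n(J')$ contains a translate of any prescribed leaf segment. So $H^n\pi(J')$ crosses a translate of $\theta$ and, by (T1), so does $\pi(J')$. Hence $K$ contains infinitely many translates of $\theta$.

The set of $w$ such that $wK$ contains both directions of $\theta$ is therefore infinite. It is connected, by (T2) applied to the points of a short arc through $P$. So it contains a ray. Two distinct edges involve at least three directions, so the ends are distinct by (\ref{eq:finite}).
\end{proof}

\begin{lem}[A direction with three ends]\label{l:triple}
There are a point $P\in K$, a direction $d$ at $P$, and three rays in $Y(P)$ with distinct ends, such that $wK$ contains $d$ for each $w$ on these rays.
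\end{lem}

\begin{proof}
Each $Y(P)$ is infinite by (T3). Let $Y_n(P)$ be the infinite tree left after $n$ rounds of deleting all vertices of valence one, and let $K_n=\{P\in K\mid 1\in Y_n(P)\}$. Membership in $K_n$, and the valence $\nu(P)$ of $1$ in $Y_n(P)$, depend only on which of finitely many subtrees $K\cap wK$ contain $P$. So $K_n$ is a finite union of points and intervals, on each of which $\nu$ is constant. It has positive length because its translates cover $T$.

The basis elements restrict to partial isometries of $K_n$ whose orbit graphs are the trees $Y_n(P)$. A measure-preserving system with infinite orbits has average valence at least $2$ \cite{lev95}. Suppose $\nu\leq2$ outside a finite set. Then $\nu=2$ outside a finite set, so $Y_n(P)$ is a line for all but countably many $P\in K_n$. This puts an arc in $\Omega$, contradicting (T3). Thus $\nu\geq3$ on an interval.

It follows that, for each $n$, there are reduced words $w_1,w_2,w_3$ of length $n$, with distinct first letters, such that the tree $K\cap w_1K\cap w_2K\cap w_3K$ is nondegenerate. By (T2) this property passes to prefixes. K\"onig's lemma gives three infinite words all of whose prefixes have it. The corresponding nested compact trees share a point $P$, and each of them contains a direction at $P$. As $K$ has finitely many directions at $P$, one direction lies in them all.
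\end{proof}

\begin{thm}\label{t:deficit}
If $\vphi$ is parageometric, then $\chi(\IW(\vphi))\geq 2\ID(\vphi^{-1})\geq 1$. The first inequality is strict if $\IW(\vphi)$ has no vertex of valence $\geq 3$.
\end{thm}

\begin{proof}
We may pass to a rotationless power. Suppose the components of $\IW(\vphi)$ have $k_j$ vertices and $m_j$ edges, so that $\sum(k_j-2)=2r-2$. By (T2), (T4), and Lemma \ref{l:ends},
\begin{equation}\label{eq:Q}
-2i(\vphi^{-1})\ \geq\ \sum(m_j-2)\ =\ 2r-2-\chi(\IW(\vphi)).
\end{equation}
This is the first inequality, and the second is (T5).

Suppose (\ref{eq:Q}) is an equality. Then the point $P$ of Lemma \ref{l:triple} is a branch point, and its three ends all have the form $\xi_\theta$. By (\ref{eq:finite}), each of these three edges $\theta$ contains $d$. So $d$ has valence at least three in $\IW(\vphi)$.
\end{proof}

\section{Recognizing parageometric outer automorphisms}

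\subsection{A parageometric criterion}

The next proposition plays the part that the ageometric full irreducibility criterion plays in \cite{automata}. Its volume computation is that of \cite[\S3]{bh92}.

\begin{prop}[Parageometric criterion]\label{p:criterion}
Let $g\colon\G\to\G$ be a PF tt map on a graph of rank $r$. Let $x_1,\dots,x_m$ be fixed vertices such that $\SW(g,x_j)$ is connected and has $k_j$ vertices, where $\sum(k_j-2)=2r-3$. Suppose an iNP $\rho$ joins two distinct $x_j$. Then $g$ represents a parageometric $\vphi\in\out$. Further, $\IW(\vphi)$ is obtained from $\bigsqcup\SW(g,x_j)$ by identifying the initial directions of the legs of $\rho$ and discarding the components with two vertices.
\end{prop}

\begin{proof}
We may replace $g$ by any power. The numbers $\text{valence}(v)-2$ sum to $2r-2$, and each vertex has at least two gates. So the tip of $\rho$ is the only illegal turn, and all points other than the $x_j$ have exactly two gates. In particular, every stable Whitehead graph is connected.

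We first show that the local Whitehead graphs are connected. Form $\widehat\G$ by separating each vertex $v$ into one copy for each component of $\LW(g,v)$. Choose $n$ so that $g^n$ sends every direction to a periodic one. Each $g^n(e)$ lifts to $\widehat\G$, and the lift ends at the copies containing the stable Whitehead graphs. So $g^n$ factors through a surjection $\G\to\widehat\G$, and $\widehat\G$ is connected of rank at least $r$. Since it has the same edges as $\G$, no vertex was separated.

We next show that $\rho$ is the only iNP. Perform a Stallings fold decomposition of $g$ continuously, through metric graphs $\G_t$ from $\G$ to $\lambda^{-1}\G$. Pull back the gates of the last graph to each $\G_t$. The images of the $x_j$ are distinct points of $\G_t$ with at least $k_j$ gates, so the count above shows that $\G_t$ has at most one illegal turn. This turn is both the turn being folded and the tip of the tightened image of any iNP. So the legs of any iNP shorten at the same rate as the volume. Over the whole decomposition both quantities are divided by $\lambda$, so every leg has length $\vol(\G)$. Moreover, the path $\gamma$ of (\ref{eq:legs}) is made of the images of the successively folded segments, so it is the same for all iNPs. Two different iNPs would therefore have legs $\alpha\neq\alpha'$ with a common terminal segment. Tightening $\alpha\ol{\alpha'}$ would give an iNP with legs shorter than $\vol(\G)$, a contradiction.

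This applies to every power of $g$, and $\rho$ is not closed, so $\vphi$ is atoroidal. It is fully irreducible by Proposition \ref{p:kap}, and \S\ref{ss:WGs} gives the stated ideal Whitehead graph. The identification raises $\sum(k_j-2)$ by one, so $i(\vphi)=1-r$.
\end{proof}

\begin{ex}\label{e:rank3}
On the 3-petaled rose, let
$$g\colon\quad a\mapsto ab,\qquad b\mapsto ca,\qquad c\mapsto caabc.$$
Since $g(c)=g(b)g(a)c$, this is an automorphism. It is a PF tt map with $\lambda\approx2.879$, a root of $x^3-3x^2+1$, and with $(|a|,|b|,|c|)\approx(1,1.879,4.411)$. The stable Whitehead graph at the vertex is the 4-cycle on $a,\bar a,c,\bar b$ together with the edge $\{a,\bar c\}$. For $\gamma=caabca$ we have $|\gamma|=(\lambda-1)\vol(\G)$ and
$$g(babc)=\gamma\, caabc,\qquad g(caab)=\gamma\, babca.$$
Let $\alpha$ and $\beta$ be the initial segments of $babc$ and $caab$ of length $\vol(\G)\approx 7.29$. Then $g(\alpha)=\gamma\beta$ and $g(\beta)=\gamma\alpha$. So $\ol\alpha\beta$ is an iNP of $g^2$, with one endpoint inside $c$ and the other inside $b$. After subdividing at these points, Proposition \ref{p:criterion} shows that $g$ represents a parageometric outer automorphism with index list $(-\frac32,-\frac12)$.
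\end{ex}

\subsection{Folding away a Nielsen path}

For a set $X$ of fixed vertices, write $\SW(g,X)$ for $\bigsqcup_{x\in X}\SW(g,x)$. We need to fold iNPs even when doing so lowers the rank.

\begin{lem}\label{l:zip}
Let $g\colon\G\to\G$ be a PF tt map, and $\alpha\ol\beta$ an iNP with endpoints in $X$ and $|\alpha|<\vol(\G)$. Suppose the initial directions of $\alpha$ and $\beta$ are distinct and are not adjacent in $\SW(g,X)$. Then there are a quotient map $p\colon\G\to\G'$ and a PF tt map $g'$ with $pg=g'p$ such that:
\begin{enumerate}[(a)]
\item $p$ sends leaf segments to leaf segments of the same length, and $\vol(\G')\geq\vol(\G)-|\alpha|$;
\item $\SW(g',p(X))$ is obtained from $\SW(g,X)$ by identifying the two initial directions, and $p$ identifies no points of $X$ other than the two endpoints;
\item the rank drops by one if the endpoints coincide, and is otherwise unchanged.
\end{enumerate}
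\end{lem}

\begin{proof}
Write $\alpha(t),\beta(t)$ for the points at distance $t$ from the tip. By (\ref{eq:legs}), $g$ either identifies them or sends them to $\alpha(t'),\beta(t')$, where $t'=\lambda t-|\gamma|\leq t$. For each $x<|\alpha|$, some power of $g$ identifies $\alpha(t)$ with $\beta(t)$ for all $t\leq x$. In particular, the last edges of the legs are not the two orientations of one edge, since the powers of $g$ are immersions on edges.

Fold these two edges along the whole of the shorter one. By the above, $g$ descends to the quotient, and it sends vertices to vertices. Suppose the legs were not both single edges. Then a power of $g$ factors through the fold. So the fold is a homotopy equivalence, the new map is a PF tt map, and the iNP tightens to an iNP of the new map. We may thus repeat the step.

No step increases the number $N$ of edges, and each shortens the legs by at least as much as it reduces the volume. So the volume stays at least $\vol(\G)-|\alpha|>0$. By irreducibility, the ratio of any two edge lengths is at most $\lambda^N$. Each step therefore shortens the legs by a definite amount, and eventually both legs are single edges.

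The last fold identifies these edges, which gives (c). It is surjective on fundamental groups, so $g'$ is a homotopy equivalence by the Hopf property. The only turns it can make degenerate are the tip and the pair of initial directions. The first is illegal and the second is not taken, as long as the earlier folds left $\SW(g,X)$ unchanged. Granting this, $g'$ is a PF tt map and (a) holds.

It remains to follow $\SW(g,X)$ through each fold. A fold through which a power of $g$ factors identifies no two periodic points or directions. The last fold identifies only the stated ones, since the two directions at the tip lie in one gate. For either kind of fold, any point identified with a point of $X$ is sent into $X$ by a power of $g$. So a periodic direction, or a periodic taken turn, at the image of $X$ can be lifted and then iterated into $\SW(g,X)$. Thus no new vertices or edges appear, which proves (b).
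\end{proof}

\section{Bridged tracks \& their automata}

\subsection{Tracks \& bridges}

A \emph{track} is a finite connected graph in which each vertex, or \emph{switch}, $s$ has one \emph{large} direction and $d_s\geq2$ \emph{small} directions. No embedding in a surface is assumed. A path is \emph{smooth} if each of its turns consists of a large and a small direction. A \emph{link} is a nontrivial smooth edge path at least one of whose two end directions is small, considered up to reversal. It is a \emph{bridge} if both end directions are small.

A \emph{bridged track} $\tau$ is a track with a set of bridges, called \emph{purple}, such that each small direction occurs at most once as an end of a purple bridge. Its graph $G(\tau)$ has
\begin{itemize}
\item a vertex for each switch,
\item an edge for each purple bridge, joining the switches at its ends, and
\item for each remaining small direction, an edge from its switch to a new vertex of valence one.
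\end{itemize}
So $s$ has valence $d_s$ in $G(\tau)$. The purple bridges replace the purple edges of the lamination train track structures of \cite{automata}.

\subsection{Splits}

A \emph{circle} is an embedded smooth cycle $c$ containing both \emph{forward} switches, whose large direction agrees with a chosen orientation of $c$, and \emph{backward} switches. Suppose an edge $e$ of $c$ runs from a forward switch $s$ to a backward switch $t$, so that both of its directions are large.

The \emph{split} of $e$ along $c$ makes $s$ and $t$ trade places. Precisely, detach the directions at $s$ that are not in $c$ and reattach them at the other end of $e$, and simultaneously do the same for $t$. In the resulting track $\tau'$, the terminal vertex of $e$ is named $s$ and is forward, and the initial vertex is named $t$ and is backward. The moved directions keep their names, and the large and small directions of each switch along $c$ inherit the old names.

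Define $f\colon\tau'\to\tau$ by sending each edge to itself, prolonged across $e$ at each end that was moved. This is a composition of proper full folds, and it sends smooth paths to smooth paths. The \emph{trace} of $s$ is $e$, that of $t$ is $\bar e$, and other switches have trivial trace. So the trace $\gamma_x$ of a switch $x$ runs from $x\in\tau$ to the $f$-image of $x\in\tau'$. Lifting traces matches the switches of the two universal covers.

Let $\sigma$ be a link in $\tau$ from $x$ to $y$. Its \emph{transport} is the tight path $\sigma'$ from $x$ to $y$ in $\tau'$ with $f(\sigma')\simeq\ol{\gamma_x}\,\sigma\gamma_y$. We say $\sigma$ \emph{survives} if $\sigma'$ is a link whose end directions have the same names as those of $\sigma$. Inspecting the ways of crossing $e$ gives two facts.
\begin{enumerate}[(S1)]
\item If a smooth line in $\tau'$ enters a switch by the small direction $h$, then its image enters the corresponding switch by $h$ and then follows the trace.
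\item A link fails to survive exactly when it has a passage through $e$ that is neither preceded nor followed by an edge of $c$.
\end{enumerate}

\subsection{Moves \& the automaton $\mA(\tau)$}

A bridge is \emph{compatible} with a circle $c$ if it has the form $\sigma_1\sigma_0\sigma_2$, where $\sigma_1,\sigma_2$ are possibly trivial paths in $c$, and $\sigma_0$ is a nontrivial path with interior disjoint from $c$. The circle is \emph{admissible} if all purple bridges are compatible with it. A \emph{move} along an admissible $c$ is a sequence of splits along $c$ during which each switch of $c$ travels over every edge of $c$.

A move preserves the cyclic order of the forward switches and that of the backward switches. It changes only the way these two cyclic lists are shuffled together. Every shuffle can be reached by a move: slide each switch to its desired position, in its large direction, after sufficiently many full turns.

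A compatible bridge survives a move by (S2). Each $\sigma_i$ with $i=1,2$ joins two switches pointing the same way around $c$, and after the move it joins the same two switches, passing the same switches of that kind. So $c$ stays admissible, and the new bridged track depends only on the new shuffle. In particular, a second move along $c$ returns us to the original bridged track.

The \emph{automaton} $\mA(\tau)$ is the directed graph with:
\begin{itemize}
\item[\emph{(Vertices)}] the bridged tracks, with named switches and directions, obtainable from $\tau$ by moves, which we call \emph{states};
\item[\emph{(Edges)}] the moves.
\end{itemize}
It is strongly connected. The maps $f$ point against the moves, and composing them around a loop $L$ based at $\tau$ gives a homotopy equivalence $f_L\colon\tau\to\tau$. It preserves smoothness, so is a tt map.

\subsection{Persistent links \& complete tracks}

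A link is \emph{persistent} if it survives every sequence of moves. Purple bridges are persistent, as are the transports of persistent links. We call $\tau$ \emph{complete} if
\begin{enumerate}[(C1)]
\item each small direction lies on an admissible circle in some state, and
\item each persistent link of $\tau$ is a purple bridge.
\end{enumerate}

A \emph{crossing} of two circles is an edge, with both directions large, that is a component of their intersection. The following lemma is our tool for checking (C2).

\begin{lem}\label{l:tests}
Assume \textup{(C1)}. In each state the following hold.
\begin{enumerate}[(a)]
\item Each persistent bridge is compatible with each admissible circle.
\item Let $e$ be a crossing of two admissible circles. Then no persistent link starts along $e$. A persistent bridge passing through $e$ consists of a path in one of the circles, followed by $e$, followed by a path in the other.
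\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose a link enters an admissible circle $c$ at $s$ and next leaves it at $t$. Then $s$ and $t$ face each other along the link. During a long enough move along $c$ they meet, and the link is destroyed by (S2). For the same reason, a persistent link starting with the large direction of a switch of $c$ cannot leave $c$.

So a persistent bridge $\sigma$ that is not compatible with $c$ lies in $c$. Moves along $c$ push its ends apart, so after a long loop of this kind it winds at least three times around $c$. Apply (C1) to a direction that is based on $c$ but does not lie in $c$. This gives a sequence of moves, one of which is along a circle $c'\neq c$ meeting $c$. Just before the first such move, $\sigma$ still winds around $c$, so it enters and then leaves $c'$. This contradicts the previous paragraph.

(b) A link starting along $e$ cannot stop at the other end of $e$, and cannot continue in both circles. So it is not persistent. Now let a persistent bridge pass through $e$. By (a), each of the two circles contains either all of the bridge before this passage or all of it after. They cannot contain the same part, since they separate at both ends of $e$.
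\end{proof}

\section{Loops in the automata yield parageometric outer automorphisms}

Call a loop in $\mA(\tau)$ \emph{full} if each small direction lies on the circle of one of its moves. Full loops exist when (C1) holds.

\begin{lem}[Full loops]\label{l:PF}
Let $g=f_L$ for a full loop $L$. Let $Z$ consist of the vertices of $\tau$ and the edges all of whose iterated images are single edges. Then $Z$ is a forest containing each proper subgraph invariant under a power of $g$. On the graph $\Theta$ obtained by collapsing the components of $Z$, the map $g$ induces a PF tt map with exactly two gates at each point.
\end{lem}

\begin{proof}
Let $Y$ be a subgraph invariant under a power of $g$, and follow its images around the corresponding power of $L$. A split identifies the edges of $\tau'$ with those of $\tau$ so that $f(a)$ always contains $a$. The number of edges in the image of $Y$ thus never decreases, and so is constant. Hence the images of $Y$ correspond under these identifications, and if an end of an edge of $Y$ is moved across $e$, then $e\subset Y$. In particular, if $Y$ contains a direction that leaves the circle $c$ of a move, then $c\subset Y$.

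Suppose $Y$ contains a cycle, and discard its contractible components. What remains is invariant, and contains the circle of each move that meets it. So no move changes which named directions lie in $Y$. Since $L$ is full, $Y$ contains all directions at each of its switches, and $Y=\tau$. If instead $Y$ is a forest, then none of its edges is ever prolonged, so $Y\subset Z$. As $Z$ is invariant and proper, it is a forest.

It follows that every power of the transition matrix on $\Theta$ is irreducible. The matrix is not a permutation matrix, because the lengths of the smooth paths $g^n(a)$ with $a\not\subset Z$ are unbounded: if they were bounded, some power of $g$ would fix an edge outside $Z$. Collapsing a forest keeps tight paths tight, so the induced map is a PF tt map.

Finally, follow a component of $Z$ through the maps of the loop. Since $L$ is full, at some time it meets the circle $c$ of a move. Its edges are not prolonged, so it is a point or an arc in $c$. The map of this move sends each edge leaving the component to a path that leaves it along $c$, in one of two ways. So the corresponding vertex of $\Theta$ has at most two gates.
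\end{proof}

We pull the eigenmetric of $\Theta$ back to $\tau$, so that $Z$ has length zero. Traces compose, giving for each switch $s$ a path $\gamma_s$ from $s$ to $g(s)$ for which (S1) holds. Set
$$\ell_s=|\gamma_s|/(\lambda-1).$$
This is positive, since $s$ travels around a circle. Pull the metric back along the splits of $L$. Splitting an edge $e$ from $s$ to $t$ increases the volume by $(d_s-1)|e|+(d_t-1)|e|$, and the whole loop multiplies it by $\lambda$. Hence
\begin{equation}\label{eq:volume}
\vol(\Theta)=\sum_s(d_s-1)\,\ell_s.
\end{equation}

\begin{lem}[Destroying the other links]\label{l:kill}
If $\tau$ is complete, there is a full loop $L$ such that each link that survives $L$ and has length at most $2\vol(\Theta)$ is purple.
\end{lem}

\begin{proof}
By Lemma \ref{l:PF}, some power $L_0$ of a full loop has the property that $f_{L_0}$ maps each nontrivial closed smooth path onto $\tau$. Let $N$ be the number of edges of $\tau$, and let $M$ bound the number of edges in each $f_{L_0}(a)$.

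For any loop $L_1$, let $L$ be $L_1$ followed by $L_0$, so that $f_L=f_{L_1}f_{L_0}$. In the metric determined by $f_L$, put $\mu=\lambda^{-1}\sum_a|f_{L_1}(a)|$. Each edge has length at most $M\mu$, and each nontrivial closed smooth path has length at least $\mu$. Since a path with $N$ edges contains a closed subpath, a link of length at most $2\vol(\Theta)$ has at most $N(2NM+1)$ edges. This bound does not depend on $L_1$.

There are finitely many non-purple links with at most this many edges. By (C2) and strong connectivity, some loop destroys the first. Transport is injective and preserves the purple bridges, so this loop either destroys the second or takes it to a non-purple link, which a further loop destroys. Continuing, we obtain a loop $L_1$ that destroys them all.
\end{proof}

\begin{thm}\label{t:loops}
Suppose $\tau$ is a complete bridged track, and $G(\tau)$ is simplicial and has a component that is a tree. Then $G(\tau)$ is the ideal Whitehead graph of a parageometric outer automorphism.
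\end{thm}

\begin{proof}
Let $g\colon\Theta\to\Theta$ come from the loop of Lemma \ref{l:kill}.

\emph{Step 1: a leg for each small direction.} Let $h$ be a small direction at $s$. Consider the images in $\Theta$ of the smooth paths of length $\ell_s$ that arrive at $s$ by $h$. There are finitely many. If $\alpha$ is one of them, then (S1) gives $g(\alpha)=\alpha'\gamma_s$ for another one $\alpha'$. So after passing to a power of $g$, which does not change $\ell_s$, we can choose one with
$$g(\alpha_h)=\alpha_h\gamma_s.$$
Its initial point $x_h$ and its initial direction are fixed. It is the image under some $g^n$ of a short initial segment of itself, so it is a leaf segment.

Suppose a purple bridge $\sigma$ has ends $h$ at $s$ and $h'$ at $s'$. Then $g(\sigma)=\ol{\gamma_s}\,\sigma\gamma_{s'}$, so $|\sigma|=\ell_s+\ell_{s'}$. In this case we choose the two legs so that $\sigma=\ol{\alpha_h}\alpha_{h'}$. They leave the point $x_h=x_{h'}$ in different directions.

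\emph{Step 2: there are no other coincidences.} Suppose $x_h=x_{h'}$, where $h\neq h'$ are directions at $s$ and $s'$. This point has two gates, so its two fixed directions form a taken turn. Iterating that turn gives an invariant leaf, which contains both $\alpha_h\gamma_s$ and $\alpha_{h'}\gamma_{s'}$. Lift the leaf to a smooth line in $\widetilde\tau$, and choose the lift $\tilde g$ that preserves it. The line passes through lifts of $s$ and $s'$ by $h$ and $h'$, and each of these lifted switches corresponds to itself under $\tilde g$.

The segment $\sigma$ between them is a link, of length at most $\ell_s+\ell_{s'}\leq2\vol(\Theta)$. By (S1), in each intermediate track of the loop the image of the line passes through the same two switches by the same directions. A split can reverse their order only if the segment between them is the split edge, which is not a link. So $\sigma$ survives the loop. By Lemma \ref{l:kill} it is purple, and its ends are $h$ and $h'$.

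Thus the points of $X=\{x_h\}$ correspond bijectively to the edges of $G(\tau)$. Subdivide $\Theta$ at $X$. Each $\SW(g,x_h)$ is a single edge. We recover $G(\tau)$ from $\SW(g,X)$ by identifying, for each switch $s$, the initial directions of its $d_s$ legs.

\emph{Step 3: folding.} At each switch $s$, pair one leg with each of the others. By (\ref{eq:legs}) this gives $d_s-1$ iNPs, with legs of length at most $\ell_s$. Set aside one of these iNPs, $\rho$, at a switch $s_0$ in a tree component of $G(\tau)$. Apply Lemma \ref{l:zip} to the others, one after another.

We check its hypotheses at each stage. By Lemma \ref{l:zip}(a), the images of the remaining legs are leaf segments satisfying (\ref{eq:legs}). By Lemma \ref{l:zip}(b), the initial directions in each remaining pair are still distinct, so the pair tightens to an iNP. These directions are not adjacent, because $G(\tau)$ has no loops. By (\ref{eq:volume}), the volume exceeds the length of the legs about to be folded by at least $\ell_{s_0}$.

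Let $g'\colon\G'\to\G'$ be the resulting PF tt map and $X'$ the image of $X$. The stable Whitehead graph at each point of $X'$ is connected. Identifying the initial directions of the legs of the image of $\rho$ turns $\SW(g',X')$ into $G(\tau)$. Since $s_0$ lies in a tree, the endpoints of this iNP are distinct.

Finally, consider the quantity $2\,\mathrm{rank}-2-\sum_x(k_x-2)$, where $k_x$ is the number of gates at a point $x$ of the image of $X$. On $\Theta$ it equals $-2\chi(\tau)=\sum(d_s-1)$, which is the number of our iNPs. By Lemma \ref{l:zip}(b) and (c), each application of that lemma lowers it by one. So it equals $1$ on $\G'$, and Proposition \ref{p:criterion} completes the proof.
\end{proof}

\section{Chord diagrams \& index lists}

\subsection{Chord diagrams}

A \emph{chord diagram} is a track consisting of a circle $C$ through all of the switches, together with edges, called \emph{chords}, that join distinct switches. The \emph{upper row} lists the backward switches in the cyclic order of $C$. The \emph{lower row} lists the forward switches in the opposite cyclic order. Write $x^-$ for the predecessor of $x$ in its row. The \emph{weight} of $x$ is its number $d_x-1$ of chords.

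For a switch $x$ of weight one, let $b(x)$ be the bridge that starts at $x^-$ with its small direction in $C$, follows $C$ to $x$, and then crosses the chord at $x$. We \emph{mark} some of the switches of weight one and declare their bridges purple. So a marked $x$ contributes an edge of $G(\tau)$ from $x^-$ to the far end of the chord at $x$. A component of $G(\tau)$ with $k$ vertices and first Betti number $b_1$ satisfies
\begin{equation}\label{eq:weight}
k-2=(\text{total weight of its switches})-2b_1.
\end{equation}

\begin{lem}\label{l:chords}
A marked chord diagram is complete in each of the following cases.
\begin{enumerate}[(a)]
\item Each chord joins the two rows, and each unmarked switch of weight one is next to another unmarked switch in its row.
\item Each row contains both ends of some chord, and each unmarked switch has weight at least two.
\end{enumerate}
\end{lem}

\begin{proof}
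The circle $C$ is admissible. Given a chord joining a forward switch $s$ to a backward switch $t$, move along $C$ until $t$ immediately follows $s$. The chord and the edge from $s$ to $t$ form a circle $D$. Given a chord within one row, choose a chord within the other row and bring their ends together in two such pairs. The two chords and the two edges again form a circle $D$. A purple bridge whose interior meets $D$ is $b(x)$ for a switch $x$ of $D$, and once it enters $D$ it remains in $D$. So $D$ is admissible, and (C1) holds.

We have also shown that, for each switch $x$ and each chord at $x$, there is a state in which the large direction of $x$ lies in a crossing of $C$ with an admissible circle through that chord. By Lemma \ref{l:tests}, a persistent link is thus a bridge $\sigma=\sigma_1\sigma_0\sigma_2$, with $\sigma_0$ a chord and $\sigma_1,\sigma_2$ in $C$. It is not a chord alone, since a chord is not compatible with its circle $D$. So we may assume $\sigma_1$ is nontrivial. It starts at some $x^-$ and reaches $x$. Apply Lemma \ref{l:tests}(b) once for each chord at $x$. We find that $x$ has only one chord, that this chord is $\sigma_0$, and that $\sigma_2$ is trivial. That is, $\sigma=b(x)$.

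Suppose $x$ is unmarked. Then we are in case (a), and $x\in\{y^-,y\}$ for two distinct unmarked switches $y^-,y$. Let $s$ be the far end of a chord at $y$, and move along $C$ until $s,y^-,y$ are consecutive. The chord and this segment of $C$ form a circle, which is admissible because $y^-$ and $y$ are unmarked. If $x=y^-$, then $b(x)$ enters this circle at $s$ and leaves it at $y^-$. If $x=y$, then $b(x)$ lies in it. Both contradict Lemma \ref{l:tests}(a). So $x$ is marked, and (C2) holds.
\end{proof}

\subsection{All index lists occur}

\begin{thm}\label{t:lists}
For each $r\geq 3$, every list of negative elements of $\frac12\mathbb Z$ with sum $1-r$ is the index list of a parageometric $\vphi\in\out$.
\end{thm}

\begin{proof}
Write the list as $(-\frac{n_1}2,\dots,-\frac{n_m}2)$, where $n_1\geq\dots\geq n_m\geq1$ and $\sum n_i=2r-2\geq4$. By Theorem \ref{t:loops}, it suffices to find a diagram as in Lemma \ref{l:chords} whose graph is simplicial, has a tree component, and has the $n_i$ as the values of (\ref{eq:weight}). The rank is then $r$, since it is determined by the index sum.

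\emph{Case 1: all $n_i$ are even.} Take unmarked lower switches of weights $n_i/2$ and $r-1$ marked upper switches, with all chords joining the two rows. In $G(\tau)$ each upper switch is joined to exactly one lower switch, and the $i$th lower switch is joined to $n_i/2$ upper ones. So the components are trees of weights $n_i$.

\emph{Case 2: the $n_i$ split into two groups with equal sums.} Use the two groups as the weights of the two rows, let all chords join the rows, and mark nothing. The components are stars of weights $n_i$.

\emph{Case 3: the list is not in Case 1 or 2, and is not of the form $(n_1,n_2)=(n+2,n)$.} Here $m\geq2$. Put $h=n_m-1$, and take the rows
$$\text{upper: }\ T_1,\dots,T_u,\ T,\ z,\ x_1,\dots,x_h\qquad\qquad\text{lower: }\ S_1,\dots,S_v,\ y_1,\dots,y_h,$$
where the lowercase switches are marked. One of the $S_j$ is distinguished and called $S$. Join $z$ to $S$ and $x_j$ to $y_j$ by chords. All other chords join unmarked switches in opposite rows.

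The graph is a forest. The $x_j$ and $y_j$ form two paths $z,y_1,x_2,\dots$ and $S_v,x_1,y_2,\dots$, and the only other edge between switches joins $T$ to $S$. So the component of $z$ has weight $n_m$, and the second path adds $h$ to the weight of the component of $S_v$.

Let $\delta$ be the total weight of the $S_j$ other than $S$, minus the total weight of the $T_j$. The rows must have equal weight. For $T$ and $S$ to have combined weight $n$, their weights must therefore be
$$w_T=\tfrac12(n+\delta-1),\qquad w_S=\tfrac12(n-\delta+1).$$
The diagram exists if these are positive integers. It satisfies Lemma \ref{l:chords}(a) if moreover $u\geq1$ or $w_T\geq2$. We assign the entries $n_2,\dots,n_{m-1}$ alternately to the $S_j\neq S$ and to the $T_j$, starting in the lower row.

Suppose $m$ is even. Take $S=S_v$ and $n=n_1-h$, and use the assigned entries as weights. Then $\delta=n_2-n_3+\dots-n_{m-1}$ lies between $0$ and $n_1-n_m=n-1$, and $n+\delta$ is odd. If $n+\delta=1$, then all $n_i$ are equal, which is Case 2. So $w_T,w_S\geq1$. If $u=0$, then $m=2$ and $w_T=\frac12(n_1-n_2)\geq2$.

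Suppose $m$ is odd. Let $S_v$ be the switch assigned $n_{m-1}$, give it the weight $n_{m-1}-h$ instead, and take $n=n_1$. Then $\delta=n_2-n_3+\dots+n_{m-1}-n_m+1$ lies between $1$ and $n$, and $n+\delta$ is odd. So $w_T,w_S\geq1$. If $u=0$ and $w_T=1$, then the $n_i$ are $(2,2,2)$ or $(2,1,1)$, which are in Cases 1 and 2.

\emph{Case 4: $(n_1,n_2)=(n+2,n)$ with $n$ odd.} For $n=1$ use Example \ref{e:rank3}. Otherwise put $h=n-2$ and take the rows
$$\text{upper: }\ t_1,t_2,t_3,\ x_1,\dots,x_h,\ t_4\qquad\qquad\text{lower: }\ S,\ y,\ y',\ y_1,\dots,y_h,$$
with all switches but $S$ marked. The chords are $t_1t_3$, $t_2y$, $t_4S$, $y'S$, and the $x_jy_j$. Lemma \ref{l:chords}(b) applies. Since $h$ is odd, the switches of one component form the path $t_4,t_3,y_1,x_2,\dots,y_h$, of weight $h+2$. The switches of the other form the cycle $S,t_2,t_1,y$ with the tail $S,x_h,y_{h-1},\dots,x_1,y'$, of weight $h+6$. So (\ref{eq:weight}) takes the values $n$ and $n+2$.
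\end{proof}

\section{Parageometric ideal Whitehead graphs up to homeomorphism}

Fix a finite graph $G$ without isolated vertices, with $\chi=\chi(G)\geq1$ and with at least three vertices of valence one. Let $d_1,\dots,d_q$ be the valences of its vertices of valence $\geq3$. The number of vertices of valence one is
\begin{equation}\label{eq:ones}
2\chi+\sum(d_i-2),
\end{equation}
so $q\geq1$ or $\chi\geq2$. We first build complete tracks with the right valences, and then change the way the vertices are joined.

\subsection{Model tracks}

Put $m=q+\chi$. Let $C$ be a circle with switches $s_1,t_1,\dots,s_m,t_m$ in cyclic order, the $s_i$ forward and the $t_i$ backward. Attach an arc from $t_i$ to $s_i$. With the edge from $s_i$ to $t_i$, it forms a circle $V_i$ crossing $C$. For $i\leq q$, put $d_i-2$ backward switches on this arc, called \emph{side switches}, and join each to $s_i$ by an edge, its \emph{chord}. We call $C$ and the $V_i$ \emph{basic} circles.

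We also allow further basic circles to be added, one at a time. A new circle must meet the existing track, and must do so only in crossings. Each of these is the middle third of a non-crossing edge of an earlier basic circle other than $C$.

At each crossing of basic circles there are two \emph{corners}: the smooth paths that arrive on one circle and depart on the other. Each side switch gives one more corner, from $V_i$ into its chord. Prolong each corner in both directions, along its circles or its chord, until it first arrives at a switch by a small direction. This gives a bridge. Each small direction is an end of exactly one of these bridges, except for the chord directions at the side switches, which are ends of none.

Let $\sigma_i$ be the bridge that starts at $t_{i-1}$, follows $C$ to $t_i$, and turns into $V_i$. Declare all of the prolonged corners purple except $\sigma_1,\dots,\sigma_\chi$. We call the result a \emph{model track}. By (\ref{eq:ones}), its graph has the same number of vertices of each valence other than two as $G$ does.

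\begin{lem}\label{l:model}
Each model track is complete.
\end{lem}

\begin{proof}
A prolonged corner passes through at most one crossing, and changes circles there. So the basic circles are admissible.

Let $z$ be a side switch of $V_j$, and let $i\leq\chi$. Move along $C$ to the alternating shuffle in which $t_i$ follows $s_j$. The $m$ arcs, together with the edges of $C$ that run from forward to backward switches, again form disjoint circles. The purple bridges are still prolonged corners for these circles, so the circles are admissible. Let $V$ be the one through $s_j$, which contains $z$. The corner entering $V$ at $s_j$ is that of $\sigma_i$, so it is not purple.

Now move along $V$ until $z$ immediately follows $s_j$. The edge from $s_j$ to $z$ and the chord of $z$ form a circle $D_z$ crossing $V$. The only purple bridge through this edge is the one that turns into the chord and ends at $s_j$. So $D_z$ is admissible. Each small direction lies on a basic circle or in a chord, so (C1) holds.

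Each switch is, in some state, an end of a crossing of admissible circles. So a persistent link $\sigma$ is a bridge, by Lemma \ref{l:tests}(b). It is not contained in a basic circle and is not a chord, by Lemma \ref{l:tests}(a). By Lemma \ref{l:tests}(b), it therefore turns exactly one corner and passes through no other crossing. It can differ from the prolongation of that corner in only one way: it starts at a backward switch of some $V_j$, and runs along $V_j$ past a side switch $z$ before it turns. In the state just constructed, it would then go straight through the crossing of $V$ and $D_z$, which Lemma \ref{l:tests}(b) forbids.

It remains to show that $\sigma_i$ is not persistent for $i\leq\chi$. If $q\geq1$, use the state constructed above from $i$ and any $z$. There $\sigma_i$ enters the crossing of $V$ and $D_z$ by a direction on neither circle, so it is not persistent. If $q=0$, then $\chi\geq2$. For $i<\chi$, move along $C$ to the shuffle in which $t_i$ and $s_{i+1}$ have traded places. The segment $s_{i+1},t_i,t_{i+1}$ and the arc from $t_{i+1}$ to $s_{i+1}$ form a circle, which is admissible because $\sigma_i$ and $\sigma_{i+1}$ are not purple. The bridge $\sigma_i$ enters and leaves this circle, and $\sigma_{i+1}$ lies in it. So neither is persistent.
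\end{proof}

\subsection{Rejoining edges}

A \emph{topological edge} of a graph is a component of the complement of the vertices of valence other than two. It may be a circle.

\begin{lem}\label{l:rejoin}
There is a model track $\tau$ such that $G(\tau)$ is simplicial and homeomorphic to $G$.
\end{lem}

\begin{proof}
Call a small direction \emph{accessible} if it lies on a basic circle other than $C$. We view small directions also as directions of $G(\tau)$. Each switch of valence two in $G(\tau)$ has an accessible direction. Each direction at an $s_i$ is accessible, or is joined by a purple bridge to such a switch. So each topological edge contains an accessible direction.

We record the effect on $G(\tau)$ of adding a basic circle. Let $h$ be accessible. Follow its circle from $h$ until first arriving at a switch by a small direction $k$. Insert a crossing in the edge of $h$, with ends $u$ and $v$, where $u$ is nearer to $h$. By the definition of the prolonged corners, the edges of $G(\tau)$ at $h$ and at $k$ are cut, and:
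\begin{itemize}
\item $v$ replaces $h$ as an end of the first edge, and $h$ is joined to the far end of the new edge at $v$;
\item $u$ replaces $k$ as an end of the second edge, and $k$ is joined to the far end of the new edge at $u$.
\end{itemize}
Thus each of $u$ and $v$ is associated with one cut. A new edge between two such switches rejoins their two cuts crosswise.

To \emph{plug} a new edge is to insert a crossing in it and join the two ends of that crossing by a single edge, forming one more basic circle. Applying the same rule to this crossing shows that a plugged edge repairs both of its cuts as they were, adding only vertices of valence two. We obtain two operations.
\begin{enumerate}
\item Insert one crossing next to $h$, and join $u$ to $v$ by a plugged edge. This only subdivides $G(\tau)$. The topological edge containing $h$ acquires vertices both of whose directions are accessible.
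\item Insert crossings next to two accessible directions $h_1,h_2$. Join $v_1$ to $v_2$ by an edge, and $u_1$ to $u_2$ by a plugged edge. Up to subdivision, this cuts $G(\tau)$ at $h_1$ and $h_2$ and attaches each $h_j$ to the former continuation of the other.
\end{enumerate}
By (1), each topological edge can be given arbitrarily many accessible directions of either orientation. So by (2) we can cut the graph at any two points of its topological edges and rejoin the four ends in either of the other two ways.

With such operations we first absorb all circle components into other topological edges. We then rearrange the pairing of the directions at the vertices of valence other than two, until it agrees with that of $G$. Next we split off as many circles as $G$ has. Finally, we use (1) to subdivide until the graph is simplicial.
\end{proof}

\subsection{The classification}

\begin{thm}\label{t:graphs}
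A finite graph $G$ without isolated vertices is homeomorphic to the ideal Whitehead graph of a parageometric outer automorphism, of some rank, if and only if $\chi(G)\geq 1$ and $G$ has at least three vertices of valence one.
\end{thm}

\begin{proof}
Suppose $G$ is homeomorphic to $\IW(\vphi)$ with $\vphi$ parageometric. By Theorem \ref{t:deficit}, $\chi(G)\geq1$, and $\chi(G)\geq2$ if no vertex has valence $\geq3$. In either case the number (\ref{eq:ones}) is at least three.

Conversely, suppose $G$ satisfies the two conditions. The track $\tau$ of Lemma \ref{l:rejoin} is complete by Lemma \ref{l:model}. Its graph is simplicial, and has a tree component because $\chi(G)\geq1$. Theorem \ref{t:loops} gives a parageometric $\vphi$ with $\IW(\vphi)\cong G(\tau)$.
\end{proof}

\begin{thebibliography}{GJLL98}

\bibitem[BH92]{bh92} M. Bestvina and M. Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. \textbf{135} (1992).

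\bibitem[CH12]{botany} T. Coulbois and A. Hilion, \emph{Botany of irreducible automorphisms of free groups}, Pacific J. Math. \textbf{256} (2012).

\bibitem[CH14]{rips} T. Coulbois and A. Hilion, \emph{Rips induction: index of the dual lamination of an $\mathbb R$-tree}, Groups Geom. Dyn. \textbf{8} (2014).

\bibitem[CHL09]{chl09} T. Coulbois, A. Hilion, and M. Lustig, \emph{$\mathbb R$-trees, dual laminations and compact systems of partial isometries}, Math. Proc. Cambridge Philos. Soc. \textbf{147} (2009).

\bibitem[CL15]{cl15} T. Coulbois and M. Lustig, \emph{Index realization for automorphisms of free groups}, Illinois J. Math. \textbf{59} (2015), arXiv:1506.04536.

\bibitem[DF22]{df22} M. Damron and J. Fickenscher, \emph{The number of ergodic measures for transitive subshifts under the regular bispecial condition}, Ergodic Theory Dynam. Systems \textbf{42} (2022).

\bibitem[DU15]{du15} V. Delecroix and C. Ulcigrai, \emph{Diagonal changes for surfaces in hyperelliptic components}, Geom. Dedicata \textbf{176} (2015).

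\bibitem[GJLL98]{gjll} D. Gaboriau, A. Jaeger, G. Levitt, and M. Lustig, \emph{An index for counting fixed points of automorphisms of free groups}, Duke Math. J. \textbf{93} (1998).

\bibitem[Gui05]{gui05} V. Guirardel, \emph{C\oe ur et nombre d'intersection pour les actions de groupes sur les arbres}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005).

\bibitem[HM07]{hm07} M. Handel and L. Mosher, \emph{Parageometric outer automorphisms of free groups}, Trans. Amer. Math. Soc. \textbf{359} (2007).

\bibitem[HM11]{hm11} M. Handel and L. Mosher, \emph{Axes in outer space}, Mem. Amer. Math. Soc. \textbf{213} (2011), no. 1004.

\bibitem[JL08]{jl08} A. J\"ager and M. Lustig, \emph{Free group automorphisms with many fixed points at infinity}, Geom. Topol. Monogr. \textbf{14} (2008).

\bibitem[Kap14]{kap14} I. Kapovich, \emph{Algorithmic detectability of iwip automorphisms}, Bull. Lond. Math. Soc. \textbf{46} (2014).

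\bibitem[Lev95]{lev95} G. Levitt, \emph{On the cost of generating an equivalence relation}, Ergodic Theory Dynam. Systems \textbf{15} (1995).

\bibitem[MS93]{ms93} H. Masur and J. Smillie, \emph{Quadratic differentials with prescribed singularities and pseudo-Anosov diffeomorphisms}, Comment. Math. Helv. \textbf{68} (1993).

\bibitem[Pen88]{pen88} R. C. Penner, \emph{A construction of pseudo-Anosov homeomorphisms}, Trans. Amer. Math. Soc. \textbf{310} (1988).

\bibitem[Pfa13a]{IWGII} C. Pfaff, \emph{Ideal Whitehead graphs in $Out(F_r)$ II: The complete graph in each rank}, arXiv:1301.6645.

\bibitem[Pfa13b]{IWGIII} C. Pfaff, \emph{Ideal Whitehead graphs in $Out(F_r)$ III: Achieved graphs in rank 3}, arXiv:1301.7080.

\bibitem[Pfa13c]{p15} C. Pfaff, \emph{$Out(F_3)$ index realization}, arXiv:1311.4490.

\bibitem[Pfa15]{IWGI} C. Pfaff, \emph{Ideal Whitehead graphs in $Out(F_r)$ I: Some unachieved graphs}, New York J. Math. \textbf{21} (2015).

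\bibitem[Pfa24]{automata} C. E. Pfaff, \emph{$\out$ train track automata I: Proper full fold decompositions}, arXiv:2409.05599.

\end{thebibliography}

\end{document}
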